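\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Be{\operatorname{Be}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\osc{\operatorname{osc}}
\newcommand\room{\operatorname{room}}
\newcommand\KL{\operatorname{KL}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\eps{\varepsilon}
\newcommand\cS{\mathcal S}
\newcommand\cC{\mathcal C}
\newcommand\norm[1]{\|#1\|}

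\begin{document}
\title[Two-sample testing under strong transitivity]
{Monotone kernels and two-sample testing under strong stochastic transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two populations each compare every pair among $n$ items $k$ times, and we
wish to decide whether their matrices of winning probabilities are equal or
are at root-mean-square distance at least $\eps$. For $k\ge2$ and arbitrary
matrices, the critical value of $\eps^2$ has order $1/(nk)$. Rastogi,
Balakrishnan, Shah and Singh left open how much is gained if both matrices
are strongly stochastically transitive; their bounds differ by a factor
$\sqrt n$. We show that the gain is at most a factor of order $\log n$, and
at most a constant factor once $k\ge\log^{10}n$. The proof hides the
difference between two monotone matrices in the blocks of a staircase.
We also show that knowing the ranking changes the rate: for
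$3\le k\le n^{2/3}$ it becomes $(n^2k)^{-5/8}$, up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Rastogi, Balakrishnan, Shah and Singh \cite{RBSS} developed a minimax theory
for the following question. Two populations compare the same $n$ items in
pairs; do they have the same preferences? One of their aims was to find out
how much easier this question becomes under the standard models for such
data. For the central nonparametric model, strong stochastic transitivity,
their upper and lower bounds differ by a factor $\sqrt n$, and they left this
gap as an open problem. Our purpose is to close it. We find the right power
of $n$ in all cases, and the exact order unless the number of comparisons
per pair is at most polylogarithmic.

A \emph{comparison matrix} is a matrix $P\in[0,1]^{n\times n}$ with
$P_{ij}+P_{ji}=1$ for all $i$ and $j$. We think of $P_{ij}$ as the
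probability that $i$ is preferred to $j$.

\begin{definition}
A comparison matrix $P$ is \emph{strongly stochastically transitive} (SST) if
there is a linear order $\prec$ on the items, called a \emph{ranking}, such
that $P_{il}\le P_{jl}$ for all $l$ whenever $i\prec j$. We write $\cS_n$ for
the class of these matrices, and $\cS_n^<$ for the subclass with ranking
$1<2<\dots<n$.
\end{definition}

\begin{example}[Parametric models]\label{Epar}
Let $F:\mathbb R\to[0,1]$ be increasing, with $F(-t)=1-F(t)$. Then
$P_{ij}=F(w_i-w_j)$ is SST for any weights $w_i$. The Bradley--Terry and
Thurstone models are of this form.
\end{example}

Let $P$ and $Q$ be unknown members of a class $\cC$ of comparison matrices.
We observe independent binomial variables
\[
 X_{ij}\sim\Bi(k,P_{ij}),\qquad Y_{ij}\sim\Bi(k,Q_{ij}),\qquad i<j.
\]
Write $\norm{\cdot}$ for the Euclidean (Frobenius) norm. The \emph{risk} of a
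test at separation $\eps$ is its largest probability of rejection when
$P=Q$, plus its largest probability of acceptance when
$\norm{P-Q}\ge\eps n$. The \emph{critical radius} $\eps(\cC,k)$ is the
infimum of those $\eps$ at which some test has risk at most $1/3$. No
restriction is placed on running time.

It is shown in \cite{RBSS} that for the class of all comparison matrices the
squared critical radius has order $1/(nk)$ when $k\ge2$, and that testing is
impossible when $k=1$. The lower bound there extends to weak and moderate
stochastic transitivity. For SST matrices, and for parametric models, the
bounds obtained are
\begin{equation}\label{gap}
 \frac{c}{n^{3/2}k}\le\eps(\cC,k)^2\le\frac{C}{nk},\qquad k\ge2 .
\end{equation}
The same paper shows that, under the planted clique conjecture,
polynomial-time tests for $\cS_n$ cannot do much better than the upper bound.
This left room for a polynomial gap between efficient and arbitrary tests.
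For $k=1$, the least squares estimator of \cite{SBGW} gives
$\eps(\cS_n,1)^2\le C\log^2n/n$. We know of no later improvement of
\eqref{gap} for $\cS_n$; more recent work such as \cite{MS,Toyoda} concerns
tests of whether a single population follows a given model.

Our main theorem says that for $\cS_n$ the upper bound in \eqref{gap} is
essentially the truth. (Throughout, $n$ is sufficiently large, logarithms are
natural, and $c$ and $C$ denote positive constants, absolute unless stated
otherwise, that may change between occurrences.)

\begin{theorem}\label{Tmain}
For every $k\ge2$,
\[
 \frac{c}{nk}\min\Bigl\{1,\frac{k^{1/10}}{\log n}\Bigr\}
 \le\eps(\cS_n,k)^2\le\frac{C}{nk}.
\]
Furthermore, $c/(n\log n)\le\eps(\cS_n,1)^2\le C\log n/n$.
\end{theorem}

\begin{corollary}
Uniformly in $k\ge1$, we have $\eps(\cS_n,k)^2=n^{-1+o(1)}/k$. If
$k\ge\log^{10}n$, then $\eps(\cS_n,k)^2=\Theta(1/(nk))$.\qed
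\end{corollary}

Thus, for $k\ge\log^{10}n$, the model-free test of \cite{RBSS} is optimal for
SST matrices up to a constant, among all tests. The substance of
Theorem~\ref{Tmain} is the lower bound, which we prove in the following
stronger form.

\begin{theorem}\label{Tlower}
For every $\alpha<1$ there are $c_\alpha>0$ and $n_\alpha$ such that, if
$n\ge n_\alpha$, $k\ge1$ and
\[
 \eps^2\le\frac{c_\alpha}{nk}\min\Bigl\{1,\frac{k^{1/10}}{\log n}\Bigr\},
\]
then every test for $\cS_n$ has risk at least $\alpha$ at separation $\eps$.
This holds even if $P$ and $Q$ are promised to have a common ranking.
\end{theorem}

It matters that this common ranking is unknown.

\begin{theorem}\label{Tknown}
If\/ $3\le k\le n^{2/3}$, then
\[
 c\,(n^2k)^{-5/8}\le\eps(\cS_n^<,k)^2\le C\,(n^2k)^{-5/8}\log n .
\]
\end{theorem}

For regular parametric models, a routine argument with row sums shows that
the gap \eqref{gap} closes at the other end.

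\begin{proposition}\label{Ppar}
Let $\cC$ be the class in Example~\ref{Epar} with $F$ fixed and all
$|w_i|\le b$, and suppose that $0<\lambda_1\le F'\le\lambda_2$ on $[-2b,2b]$.
Then $\eps(\cC,k)^2\le C/(n^{3/2}k)$ for all $k\ge1$, with $C$ depending only
on $\lambda_2/\lambda_1$.
\end{proposition}

Our starting point is the work of Bollob\'as, Janson and Riordan \cite{BJR}
on monotone kernels. They trap such a kernel between two diagonal shifts of
its block averages, so that on a $G\times G$ grid it varies by $O(1/G)$ in an
average block. From this they deduce that the $L^1$ distance between two
monotone kernels is at most a constant times the power $2/3$ of their
distance in cut norm. They show that this is sharp by spending the allowance
of $1/G$ per block on a random array, added to a staircase that restores
monotonicity; see \cite[Lemma 5.3, Theorem 5.5 and Example 5.6]{BJR}. We use
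the first idea to construct tests, and the second for our lower bounds.

A difference that is constant on known blocks is easy to detect by averaging.
We therefore place in each block a steep monotone transition with its own
random offset, and let $P$ and $Q$ differ only in the shape of the
transition, at high frequencies. The unknown ranking and the unknown offsets
together smooth this difference away. To prove this, we compare the data with
a sparse set of much more informative observations, using the erasure method
of Polyanskiy and Wu \cite{PW}; see also \cite{ES,AB}. The problem then
reduces to one about small components in a random graph.

\subsection{A problem}

For $2\le k<\log^{10}n$, the bounds in Theorem~\ref{Tmain} may differ by a
factor of order up to $\log n$, and for $k=1$ they differ by $\log^2n$. We
have not removed these factors, nor tried to optimize the exponent $10$.

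\begin{problem}
Is $\eps(\cS_n,k)^2=o(1/n)$ for fixed $k\ge2$?
\end{problem}

Sections \ref{Smono} and~\ref{Serase} contain the general tools. The
construction is given in Section~\ref{Scon} and analysed in
Section~\ref{Slower}. We complete the proof of Theorem~\ref{Tmain} in
Section~\ref{Supper}, and prove Theorem~\ref{Tknown} and
Proposition~\ref{Ppar} in Section~\ref{Sknown}.

\section{Monotone matrices}\label{Smono}

Call a matrix \emph{monotone} if it is weakly increasing along each row and
each column. An SST matrix becomes monotone if its rows are listed according
to a ranking and its columns in the opposite order.

Let a monotone square matrix $A$ with entries in $[0,1]$ be cut into
$q\times q$ equal squares $I_{uv}$. Let $\osc(I)$ be the difference between
the largest and smallest entries of $A$ on $I$. Let $\room(I_{uv})$ be the
average of $A$ on $I_{u+1,v+1}$ minus its average on $I_{u-1,v-1}$, where
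these averages are taken to be $1$ and $0$, respectively, if the square does
not exist. The next lemma is a version of \cite[Lemma 5.3]{BJR}.

\begin{lemma}\label{Lsand}
We have $\osc(I_{uv})\le\room(I_{uv})$, and
\[
 \sum_{u,v}\osc(I_{uv})\le2q\osc(A),\qquad \sum_{u,v}\room(I_{uv})\le4q .
\]
\end{lemma}

\begin{proof}
No entry in $I_{uv}$ exceeds any entry in $I_{u+1,v+1}$. This gives the first
claim. It also shows that along each of the $2q-1$ diagonals the oscillations
have sum at most $\osc(A)$. The rooms along a diagonal telescope, and have
sum at most $2$.
\end{proof}

Conversely, an oscillation of order $1/G$ in every block can be filled in
freely. Let $R$ and $S$ be disjoint sets of $N=GM$ items each, divided into
\emph{groups} $R_1,\dots,R_G$ and $S_1,\dots,S_G$ of size $M$. We call the
elements of $R$ \emph{rows}, those of $S$ \emph{columns}, those of
$R\times S$ \emph{cells}, and the sets $R_u\times S_v$ \emph{blocks}. Fix $h$
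with $0<h\le1/(8G)$. Given $W\in[0,1]^{R\times S}$, define a comparison
matrix $P=P(W)$ by
\begin{equation}\label{stair}
 P_{ij}=1-P_{ji}=\tfrac12+h(u+v-2)+hW_{ij},\qquad i\in R_u,\ j\in S_v,
\end{equation}
with all other entries equal to $1/2$.

\begin{lemma}\label{Lstair}
Suppose that each group is linearly ordered, and that $W$ is monotone on each
block with respect to these orders. Then $P(W)$ is SST, with a ranking that
depends only on the groups and their orders.
\end{lemma}

\begin{proof}
Order $R$ first by group and then within groups, and likewise $S$. Passing to
a later group increases $h(u+v-2)$ by at least $h$, while $hW$ decreases by
at most $h$. Hence $P$ is monotone on $R\times S$, with entries in
$[\frac12,\frac34]$ there. The vector $(P_{il})_l$ is coordinatewise at least
$1/2$ if $i\in R$, at most $1/2$ if $i\in S$, and equal to $1/2$ otherwise.
So we obtain a ranking by listing $S$ in reverse order, then the items
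outside $R\cup S$, and then $R$.
\end{proof}

\section{Erasures}\label{Serase}

Write $\Be(p)$ for the Bernoulli distribution, $\dtv$ for total variation
distance and $\KL$ for Kullback--Leibler divergence. We use the standard
inequalities $2\dtv^2\le\KL\le\chi^2$.

Let $(W^0,W^1)$ be a random pair of arrays in $[0,1]^{R\times S}$ such that
$P(W^0)$ and $P(W^1)$ always lie in $\cC$. For $\theta\in\{0,1\}$,
\emph{hypothesis $\theta$} is that
\[
 P=P(W^\theta),\qquad Q=P(W^0).
\]
At each cell there are $2k$ comparisons, or \emph{trials}, $k$ from each
population. We compare the data with the following \emph{revealed
experiment}, which has a parameter $\eta\in[0,1]$. Each trial is
\emph{revealed} with probability $\eta$, independently of everything else. We
see which trials are revealed, and one bit for each of them. Given the
arrays, these bits are independent; a bit at the cell $e$ has law
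$\Be(W^\theta_e)$ for the first population and $\Be(W^0_e)$ for the second.
Let $\Lambda_\theta$ be the law of these observations under hypothesis
$\theta$.

The proof of the following lemma is the comparison argument of \cite{PW}.

\begin{lemma}\label{Lerase}
If\/ $\eta\ge3h^2$, then every test for $\cC$ has risk at least
\[
 1-\sqrt{2\dtv(\Lambda_0,\Lambda_1)}
 -\P\bigl(2h^2\norm{W^1-W^0}^2<\eps^2n^2\bigr)
\]
at separation $\eps$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $\{0,1\}$. Generate a bit $\xi_t$ as above for
every trial $t$, revealed or not. Let $V_t=\xi_t$ if $t$ is revealed, and
$V_t=*$ otherwise. Given all the bits, let $U_t\sim\Be(p_t+h\xi_t)$
independently, where $p_t=\frac12+h(u+v-2)$ for a trial in $R_u\times S_v$.
By \eqref{stair}, $U=(U_t)$ is distributed as the outcomes of the actual
trials. The comparisons outside $R\times S$ are independent fair coins, and
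may be ignored.

Since $p_t$ and $p_t+h$ lie in $[\frac12,\frac34]$, for $y,z\in[0,1]$ we have
\begin{equation}\label{sdpi}
 \KL\bigl(\Be(p_t+hy)\,\|\Be(p_t+hz)\bigr)
 \le\tfrac{16}3h^2(y-z)^2\le\eta\KL\bigl(\Be(y)\,\|\Be(z)\bigr).
\end{equation}
Fix $t$, and let $Z$ consist of one of $U_{t'}$ and $V_{t'}$ for each
$t'\ne t$. Apply \eqref{sdpi} with $y=\P(\xi_t=1\mid\theta,Z)$ and
$z=\P(\xi_t=1\mid Z)$, and take expectations. In terms of mutual information,
this gives
\[
 I(\theta;U_t\mid Z)\le\eta I(\theta;\xi_t\mid Z)=I(\theta;V_t\mid Z).
\]
By the chain rule, replacing $U_t$ by $V_t$ does not decrease the information
about $\theta$. Making these replacements one at a time yields
$I(\theta;U)\le I(\theta;V)$.

Let $d=\dtv(\Lambda_0,\Lambda_1)$. We may write
$\Lambda_\theta=(1-d)\Lambda+d\Lambda'_\theta$, with a probability measure
$\Lambda$ that does not depend on $\theta$. Disclosing which term was used
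shows that $I(\theta;V)\le d\log2\le d$. On the other hand, if $d'$ is the
total variation distance between the two laws of $U$, then Pinsker's
inequality gives $I(\theta;U)\ge2(d'/2)^2$. Thus $d'\le\sqrt{2d}$.

The two error probabilities of any test between the hypotheses have sum at
least $1-d'$. Under hypothesis $0$ we have $P=Q$, and under hypothesis $1$ we
have $\norm{P-Q}^2=2h^2\norm{W^1-W^0}^2$. The result follows.
\end{proof}

\section{A random pair of monotone matrices}\label{Scon}

We first need two increasing functions whose difference has no low
frequencies. Distinct distributions whose characteristic functions agree near
the origin are classical \cite[Section XV.2]{Feller}, and perturbations at
high frequency are the usual source of lower bounds in deconvolution
\cite{Fan}. Set
\[
 \psi(t):=\Bigl(\frac{\sin t}{t}\Bigr)^2\sin3t,\qquad
 f_0(t):=\frac12+\frac{\arctan t}{2\pi},\qquad f_1:=f_0+\gamma\psi .
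\]

\begin{lemma}\label{Llink}
There is an absolute constant $\gamma\in(0,1]$ such that $f_0$ and $f_1$ are
increasing, with values in $[\frac14,\frac34]$. Moreover, if $\zeta$ is
standard normal, $t\in\mathbb R$ and $\sigma>0$, then
\begin{equation}\label{smooth}
 |\E\psi(t+\sigma\zeta)|\le e^{-\sigma^2/2},\qquad
 \E|\psi(t+\sigma\zeta)|\le2/\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Both $\sin t/t$ and its derivative are $O(1/(1+|t|))$, so
$|\psi'(t)|\le C/(1+t^2)$. Hence $f_1'\ge0$ if $\gamma$ is small enough. Both
$f_0$ and $f_1$ tend to $\frac14$ at $-\infty$ and to $\frac34$ at $+\infty$.

Let $\omega=3+\omega_1+\omega_2$, with $\omega_1$ and $\omega_2$ independent
and uniform on $[-1,1]$. Then $\psi(t)=\E\sin(\omega t)$, so
$\E\psi(t+\sigma\zeta)=\E\bigl(\sin(\omega t)e^{-\omega^2\sigma^2/2}\bigr)$.
Since $\omega\ge1$, the first bound follows. The second holds because
$\int|\psi|\le\pi$ and the density of $\sigma\zeta$ is at most
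$1/(\sigma\sqrt{2\pi})$.
\end{proof}

Fix $\delta\in(0,1/15]$. In this section and the next, $n$ is large in terms
of $\delta$, and all estimates are uniform in $k\ge1$. Let
\[
 a:=\min\{k^{1/5},\log^2n\},\qquad
 G:=\lceil a^2\sqrt n/\delta\rceil,\qquad M:=\lfloor n/(2G)\rfloor,
\]
\[
 h:=\frac\delta{16}\sqrt{\frac a{nk}},\qquad
 \beta:=\frac{\delta}{\sqrt a\,\log n},\qquad \eta:=\frac a{2nk}.
\]
Then $n/3\le N=GM\le n/2$ and $3h^2\le\eta\le1$. Also
$Gh\le a^{5/2}/(8\sqrt k)\le1/8$, as required in Section~\ref{Smono}. Since
$1\le\sqrt a\le\log n$, we have
\begin{equation}\label{abeta}
 \beta\ge\delta/\log^2n,\qquad a\beta\le\delta .
\end{equation}

Take independent standard normal variables $x_i$ for the rows, $y_j$ for the
columns and $z_b$ for the blocks, and let $g$ be the vector of all of them.
For a cell $e=(i,j)$ in the block $b$, define
\begin{equation}\label{W}
 s_e=s_e(g):=x_i+y_j+z_b,\qquad W^\theta_e:=f_\theta(s_e/\beta).
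\end{equation}
If we order each group of rows by the $x_i$ and each group of columns by the
$y_j$, then $W^0$ and $W^1$ are monotone on every block. By
Lemma~\ref{Lstair}, $P(W^0)$ and $P(W^1)$ are SST with a common ranking.

\begin{lemma}\label{Lsep}
With probability $1-o(1)$, we have $\norm{W^1-W^0}^2\ge c\beta n^2$.
\end{lemma}

\begin{proof}
We have $\norm{W^1-W^0}^2=\gamma^2T$, where $T=\sum_e\psi(s_e/\beta)^2$. Each
$s_e$ is centred normal with variance $3$, so its density is bounded below on
$[-1,1]$, and $\E T\ge c\beta N^2$. The summands lie in $[0,1]$, and two of
them are independent unless their cells share a row, a column or a block.
Hence $\Var T\le N^2(2N+M^2)$, and
\[
 \frac{\Var T}{(\E T)^2}\le\frac C{\beta^2}\Bigl(\frac2N+\frac1{G^2}\Bigr)=o(1)
\]
by \eqref{abeta}. Now apply Chebyshev's inequality.
\end{proof}

\begin{remark}
The role of $k$ is as follows. About $an$ trials are revealed, and we shall
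need many more offsets $z_b$ than this. The staircase has space for about
$h^{-2}$ blocks, which is of order $nk/a$. A larger $k$ therefore allows a
larger $a$, and the squared separation is proportional to $a\beta/(nk)$.
\end{remark}

\section{Proof of Theorem \ref{Tlower}}\label{Slower}

Consider the revealed experiment for the arrays \eqref{W}. Call a cell
\emph{occupied} if at least one of its trials is revealed. The numbers of
revealed trials at the different cells are independent, each with law
$\Bi(2k,\eta)$ and mean $\kappa:=a/n$. So a given cell has at least $r$
revealed trials with probability at most $\kappa^r/r!$. Our choice of
parameters gives
\begin{equation}\label{means}
 N\kappa\le\frac a2,\qquad M^2\kappa\le\frac{\delta^2}{4a^3},\qquad
 \rho:=(N\kappa)(M^2\kappa)\le\frac{\delta^2}{8a^2}.
\end{equation}

The main point is that we can move $s_e$ at any one occupied cell, at
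moderate cost, while keeping it fixed at all the others.

\begin{lemma}\label{Lgood}
With probability at least $1-\delta$, the set of revealed trials has the
following properties.
\begin{enumerate}
\item\label{g1}
No cell has more than two revealed trials. At most $a^2/\delta$ cells have
two, and each of these is the only occupied cell in its block.
\item\label{g2}
For every occupied cell $e$ there is a vector $\nu$ with
$\norm\nu^2\le30a\log n$ such that $s_e(\nu)=1$ and $s_{e'}(\nu)=0$ for all
other occupied cells $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{g1}): The expected number of cells with at least three revealed trials
is at most $N^2\kappa^3=o(1)$. The expected number with two is at most
$N^2\kappa^2/2\le a^2/8$, and the expected number of these that share a block
with another occupied cell is at most $(a^2/8)M^2\kappa\le\delta^2/32$. By
Markov's inequality, (\ref{g1}) fails with probability at most
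$\delta/8+\delta^2/32+o(1)$.

(\ref{g2}): Let $H$ be the bipartite graph whose vertices are the columns and
the blocks, a column being joined to a block if their intersection contains
an occupied cell. A column meets $G$ blocks, and a block meets $M$ columns.
The possible edges are present independently, each with probability at most
$M\kappa$. Define $H'$ in the same way for rows and blocks.

We first bound the components. The order of the component of a column in $H$
is stochastically dominated by that of a branching process in which a column
has $\Bi(G,M\kappa)$ children and a block has $\Bi(M,M\kappa)$. Put
$\lambda=1/(10a)$. Let $\Phi_t$ and $\Psi_t$ be the expectations of
$e^{\lambda T_t}$, where $T_t$ counts the vertices in the first $t$
generations, starting from a column and from a block, respectively. Then
$\Phi_0=\Psi_0=1$, and by \eqref{means},
\[
 \Phi_{t+1}\le\exp\bigl(\lambda+a(\Psi_t-1)\bigr),\qquad
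 \Psi_{t+1}\le\exp\bigl(\lambda+\lambda(\Phi_t-1)\bigr).
\]
Since $e^{0.35}<2$ and $e^{1/(5a)}\le1+1/(4a)$, induction gives $\Phi_t\le2$
and $\Psi_t\le1+1/(4a)$. Thus a given column lies in a component with more
than $30a\log n$ vertices with probability at most $2n^{-3}$. The same holds
for rows in $H'$. With probability $1-o(1)$, therefore, no row or column lies
in so large a component.

Now let $e=(i,j)$ be a cell in the block $b=R_u\times S_v$. Let $K$ be the
component of $j$ in $H-b$, and $K'$ the component of $i$ in $H'-b$. Then $K$
is determined by the cells of $(R\setminus R_u)\times S_v$, and $K'$ by those
of $R_u\times(S\setminus S_v)$. Hence $K$, $K'$ and the set of occupied cells
in $b$ are independent. For a column $j'\ne j$, counting paths through $l$
blocks gives
\begin{equation}\label{path}
 \P(j'\in K)\le\sum_{l\ge1}G^lM^{l-1}(M\kappa)^{2l}
 =\frac1M\sum_{l\ge1}\rho^l\le\frac{2\rho}M,
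\end{equation}
and the same bound holds for rows and $K'$.

Call $e$ \emph{bad} if it is occupied and there are occupied cells
$e',e''\ne e$ in $b$, possibly equal, such that the column of $e'$ is in $K$
and the row of $e''$ is in $K'$. Let $\pi(e')$ be the probability that the
column of $e'$ is in $K$, and $\pi'(e')$ the probability that its row is in
$K'$. Summing over the cells $e'\ne e$ in $b$, none of which shares both its
row and its column with $e$, we obtain from \eqref{path} that
\[
 \sum\pi(e')\le M+2\rho M\le2M,\qquad \sum\pi'(e')\le2M,
\]
\[
 \sum\pi(e')\pi'(e')\le2M\cdot\frac{2\rho}M+M^2\Bigl(\frac{2\rho}M\Bigr)^2
 \le6\rho .
\]
Treating $e'\ne e''$ and $e'=e''$ separately, and using independence, we see
that $e$ is bad with probability at most $4M^2\kappa^3+6\rho\kappa^2$. By
\eqref{means}, the expected number of bad cells is at most
\[
 (N\kappa)^2(4M^2\kappa+6\rho)\le\delta^2/2 .
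\]

Suppose that no cell is bad and that the bound on components holds. Let $e$
be occupied. By symmetry, we may assume that no other occupied cell of $b$
has its column in $K$. Let $\nu$ have coordinate $1$ at each column in $K$,
coordinate $-1$ at each block in $K$, and $0$ elsewhere. Then
$\norm\nu^2=|K|\le30a\log n$. If an occupied cell $e'$ lies outside $b$, then
its column and its block are adjacent in $H-b$. So both or neither belong to
$K$, and $s_{e'}(\nu)=0$. Since $b\notin K$, among the occupied cells in $b$
we have $s_e(\nu)=1$ and $s_{e'}(\nu)=0$ for $e'\ne e$. This proves
(\ref{g2}).

The total probability of failure is at most
$\delta/8+\delta^2+o(1)\le\delta$.
\end{proof}

\begin{lemma}\label{Ltv}
Condition on a set of revealed trials with properties \textup{(\ref{g1})} and
\textup{(\ref{g2})}. Then the total variation distance between the laws of
the revealed bits under the two hypotheses is at most $23\sqrt\delta+1/n$.
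\end{lemma}

\begin{proof}
We pass from hypothesis $1$ to hypothesis $0$ by replacing $f_1$ with $f_0$,
first at the cells with two revealed trials and then at the other occupied
cells.

For the first step, condition on all coordinates of $g$ except the $z_b$ for
blocks $b$ containing a cell with two revealed trials. By (\ref{g1}), the
pairs of bits at these cells are now independent of each other and of the
remaining bits, and the law of the remaining bits is not affected by the
step. Consider one such cell $e$. Each of the four outcomes there has
probability at least $1/16$, both before and after the replacement. By the
second bound in \eqref{smooth}, with $\sigma=1/\beta$, each of these
probabilities changes by at most
\[
 2\gamma\E|\psi(s_e/\beta)|\le4\beta .
\]
The $\chi^2$-divergence at this cell is thus at most
$4\cdot16\cdot(4\beta)^2=1024\beta^2$. Adding over the cells and using
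\eqref{abeta}, the Kullback--Leibler divergence is at most
$1024\beta^2a^2/\delta\le1024\delta$. Hence the total variation distance is
at most $23\sqrt\delta$, and this remains true when the conditioning is
removed.

For the second step, treat the cells with one revealed trial in turn. Let $e$
be such a cell, and let $\nu$ be as in (\ref{g2}). Write
$g=g^\perp+\zeta\nu/\norm\nu$, where $g^\perp$ is orthogonal to $\nu$. Then
$\zeta$ is standard normal and independent of $g^\perp$, and
\[
 s_e(g)=s_e(g^\perp)+\zeta/\norm\nu,\qquad s_{e'}(g)=s_{e'}(g^\perp)
\]
for all other occupied cells $e'$. Given $g^\perp$, the bit at $e$ is
therefore independent of all the other bits. By the first bound in
\eqref{smooth}, replacing $f_1$ with $f_0$ at $e$ changes its conditional
mean by at most
\[
 \exp\Bigl(-\frac1{2\beta^2\norm\nu^2}\Bigr)
 \le\exp\Bigl(-\frac{\log n}{60\delta^2}\Bigr)\le n^{-3}.
\]
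This bounds the total variation cost of the replacement. There are fewer than
$n^2$ cells, so the whole step costs at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlower}]
The set of revealed trials has the same law under both hypotheses. By Lemmas
\ref{Lgood} and~\ref{Ltv},
\[
 \dtv(\Lambda_0,\Lambda_1)\le\delta+23\sqrt\delta+1/n\le25\sqrt\delta .
\]
By Lemmas \ref{Lerase} and~\ref{Lsep}, every test has risk at least
$1-\sqrt{50}\,\delta^{1/4}-o(1)$ whenever
\[
 \eps^2\le2ch^2\beta=\frac{c\delta^3}{128\,nk}\cdot\frac{\sqrt a}{\log n}
 =\frac{c\delta^3}{128\,nk}\min\Bigl\{1,\frac{k^{1/10}}{\log n}\Bigr\}.
\]
Choose $\delta$ so that $1-\sqrt{50}\,\delta^{1/4}>\alpha$. All the pairs
$(P,Q)$ used have a common ranking.
\end{proof}

\begin{remark}
Only the submatrix on $R\times S$ carries information. The same lower bound
therefore holds for two-sample testing of monotone matrices with unknown row
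and column permutations.
\end{remark}

\section{Proof of Theorem \ref{Tmain}}\label{Supper}

It remains to prove the upper bounds. Let $\Delta=P-Q$. Let $D$ be the
antisymmetric matrix with $D_{ij}=(X_{ij}-Y_{ij})/k$ for $i<j$. For any fixed
matrix $A$, independence and Hoeffding's inequality give
\begin{equation}\label{noise}
 \Var\langle A,D\rangle\le C\norm A^2/k,\qquad
 \P\bigl(|\langle A,D-\Delta\rangle|>t\norm A\bigr)\le2e^{-ckt^2}.
\end{equation}
The corresponding bounds hold for the empirical frequencies of either
population. They also hold, with other constants, if we use only
$\lfloor k/2\rfloor$ or $\lfloor k/3\rfloor$ of the trials for each pair,
provided that this number is positive.

Let $n'=2^J$, with $n\le n'<2n$. To \emph{stretch} an $n\times n$ matrix is to
make it $n'\times n'$ by repeating $n'-n$ of its rows and $n'-n$ of its
columns once each, in place. We fix the positions to be repeated in advance.
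Stretching preserves monotonicity and bounds of the form \eqref{noise}, and
multiplies norms by a factor between $1$ and $2$.

\begin{lemma}\label{Lproj}
Let $D'$ and $D''$ be independent random matrices with mean $\Delta$, both
satisfying the variance bound in \eqref{noise}. Let $\Pi$ be a fixed
orthogonal projection of rank at most $r$, where $r\ge1$. There is a test
whose error probability is at most $1/10$ when $\Delta=0$, and at most $1/10$
when $\norm{\Pi\Delta}^2\ge C\sqrt r/k$.
\end{lemma}

\begin{proof}
The statistic $T=\langle\Pi D',\Pi D''\rangle$ has mean $\norm{\Pi\Delta}^2$.
We have $\E\norm{\Pi(D'-\Delta)}^2\le Cr/k$, and hence
$\Var T\le C(r/k^2+\norm{\Pi\Delta}^2/k)$. Reject when $T$ exceeds a large
constant times $\sqrt r/k$, and apply Chebyshev's inequality.
\end{proof}

For $k\ge2$, split the trials into two halves and take $\Pi$ to be the
identity. This gives $\eps(\cS_n,k)^2\le C/(nk)$, the bound of \cite{RBSS}.

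For $k=1$ we combine Lemma~\ref{Lsand} with adaptive dyadic partitions, a
standard device; see, for example, \cite{Donoho}.

\begin{lemma}\label{Lsub}
There is a family of at most $e^{Cn\log n}$ subspaces of\/
$\mathbb R^{n\times n}$, each of dimension at most $Cn\log n$, such that every
SST matrix is within squared distance $Cn\log n$ of one of them.
\end{lemma}

\begin{proof}
Reorder the matrix so that it is monotone, and stretch it. Starting from the
whole matrix, split a square $I$ of side $m$ into four whenever
$m\osc(I)>1$. By Lemma~\ref{Lsand}, the oscillations of the dyadic squares of
side $m$ have sum at most $2n'/m$. So at most $2n'$ of them are split, and
the resulting tree has at most $1+8n'J$ vertices. Replacing the matrix by its
average on each leaf of side $m$ costs, in squared norm, at most
\[
 \sum_Im^2\osc(I)^2\le m\sum_I\osc(I)\le2n' .
\]
The total cost over all $m$ is at most $2n'(J+1)$. Take the space of matrices
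constant on the leaves, delete the repeated rows and columns, and undo the
reordering. There are $n!$ rankings and at most $2^{1+8n'J}$ trees.
\end{proof}

Let $V$ range over the sums of two subspaces from Lemma~\ref{Lsub}, and let
$\Pi_V$ be the orthogonal projection onto $V$. The unit sphere of $V$ has a
$\frac12$-net with at most $5^{\dim V}$ points. By \eqref{noise} and a union
bound, there is a constant $C_0$ such that
\[
 \max_V\norm{\Pi_V(D-\Delta)}\le C_0\sqrt{n\log n}
\]
with probability at least $9/10$. Reject if
$\max_V\norm{\Pi_VD}>C_0\sqrt{n\log n}$. By Lemma~\ref{Lsub}, some $V$
satisfies $\norm{\Pi_V\Delta}\ge\norm\Delta-C\sqrt{n\log n}$. Hence this test
has risk at most $1/5$ once $\eps^2$ exceeds a sufficiently large constant
times $\log n/n$. This completes the proof of Theorem~\ref{Tmain}.\qed

\section{Known rankings and parametric models}\label{Sknown}

\begin{proof}[Proof of Theorem \ref{Tknown}]
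\emph{Upper bound.} Reverse the columns, stretch all matrices, and split the
trials into three parts. For a dyadic square $I$, let $r(I)$ be the sum of
its rooms in $P$ and in $Q$. Estimate $r(I)$ by the corresponding quantity
$\hat r(I)$ for the empirical frequencies in the first part. By \eqref{noise}
we can choose $t=C\sqrt{\log n/k}$, with $C\ge1$, so that with probability at
least $1-1/n$,
\[
 |\hat r(I)-r(I)|\le t/m
\]
for every dyadic square $I$, where $m$ is its side. Condition on the first
part, and assume that this holds.

Starting from the whole matrix, split a square of side $m>1$ into four
whenever $\hat r(I)>2t/m$. A square that is split has $r(I)>t/m$. By
Lemma~\ref{Lsand}, there are at most $8n'/t$ such squares of each side, so
there are at most $L:=Cn\log n/t$ leaves. On a leaf of side $m$, both $P$ and
$Q$ have oscillation at most $3t/m$.

Let $q$ be a power of $2$ within a factor $2$ of $L^{1/4}t\sqrt k$. Cut each
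leaf of side $m$ into $\min\{m,q\}^2$ equal squares, and let $\Pi$ be the
projection that averages over these squares. Its rank is at most $Lq^2$. On a
leaf with $m\le q$ it changes nothing. On any other leaf, Lemma~\ref{Lsand}
shows that it changes each of $P$ and $Q$, in squared norm, by at most
\[
 (m/q)^2\cdot2q\cdot(3t/m)^2=18t^2/q .
\]
Hence $\norm{\Pi\Delta}^2\ge\norm\Delta^2-72Lt^2/q$. Apply Lemma~\ref{Lproj}
to the other two parts of the data. The test succeeds as soon as
$\norm\Delta^2$ exceeds a large constant times
\[
 \frac{Lt^2}q+\frac{q\sqrt L}k=O\Bigl(\frac{L^{3/4}t}{\sqrt k}\Bigr)
 =O\bigl(n^{3/4}k^{-5/8}\log^{7/8}n\bigr).
\]
Dividing by $n^2$ gives the upper bound.

\emph{Lower bound.} Let $\delta\le1/8$ be a small constant, and now take
\[
 G=\lfloor\delta(n^2k)^{1/4}\rfloor,\quad h=\delta^2/G,\quad \eta=3h^2,\quad
 q=\bigl\lceil\sqrt{G/\delta}\,\bigr\rceil,\quad M=q\lfloor n/(2Gq)\rfloor .
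\]
Since $k\le n^{2/3}$, we have $Gq\le2\delta n$, so $n/4\le N\le n/2$. Fix the
groups and their orders so that the ranking in Lemma~\ref{Lstair} is the
standard one.

Cut each block into $q\times q$ equal \emph{tiles}, indexed by
$(r,s)\in\{1,\dots,q\}^2$. Independently for each block, choose a uniformly
random integer $\tau\in(q/2,q]$. Let both $W^0$ and $W^1$ equal $\frac14$ on
the tiles with $r+s<\tau$, and $\frac34$ on those with $r+s>\tau$. On each
tile with $r+s=\tau$, let $W^0=\frac12$, and let $W^1$ be $\frac14$ or
$\frac34$ according to an independent fair coin. Both arrays are monotone on
each block. They differ by $\frac14$ on at least $q/4$ tiles in each block,
so
\[
 2h^2\norm{W^1-W^0}^2/n^2\ge ch^2/q\ge c_\delta(n^2k)^{-5/8},
\]
where $c_\delta>0$ depends only on $\delta$.

The blocks of the revealed experiment are independent. The number $m$ of
revealed trials in a block is binomial with mean $2k\eta M^2\le24$. Condition
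on the set of these trials. Given $\tau$, the two hypotheses yield the same
law for the bits unless some tile with $r+s=\tau$ contains at least two
revealed trials. Thus each of the $2^m$ outcome probabilities differs between
the hypotheses by at most $m/q$, and not at all if the revealed trials lie in
distinct tiles. Each outcome has probability at least $4^{-m}$, so the
$\chi^2$-divergence is at most $8^mm^2/q^2$. Given $m$, the probability that
two revealed trials share a tile is at most $m^2/q^2$. Consequently
\[
 \KL(\Lambda_1\|\Lambda_0)\le G^2\,\E(8^mm^4)/q^4\le CG^2/q^4\le C\delta^2 .
\]
For small $\delta$, the lower bound follows from Pinsker's inequality and
Lemma~\ref{Lerase}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ppar}]
Let $u$ be the difference of the two weight vectors, shifted to have sum $0$,
and let $r_i=\sum_j\Delta_{ij}$. By the mean value theorem,
$\Delta_{ij}=c_{ij}(u_i-u_j)$ with $\lambda_1\le c_{ij}\le\lambda_2$. Hence
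\[
 \langle u,r\rangle=\frac12\sum_{i,j}(u_i-u_j)\Delta_{ij}
 \ge\lambda_1n\norm u^2,\qquad
 \norm\Delta^2\le2\lambda_2^2n\norm u^2,
\]
and so $\norm r^2\ge\frac12(\lambda_1/\lambda_2)^2n\norm\Delta^2$. Let
$T=\sum_i\sum_{j\ne l}D_{ij}D_{il}$. Then
$\E T=\norm r^2-\norm\Delta^2\ge\frac12\norm r^2$ for large $n$. With
$Z=D-\Delta$, we have
\[
 T-\E T=2\sum_{i<j}(r_i-r_j-2\Delta_{ij})Z_{ij}
 +\sum_i\sum_{j\ne l}Z_{ij}Z_{il}.
\]
The variables $Z_{ij}$, $i<j$, are independent and centred, with variance at
most $1/(2k)$. Thus $\Var T\le C(n\norm r^2/k+n^3/k^2)$. By Chebyshev's
inequality, the test that rejects when $T$ exceeds a large constant times
$n^{3/2}/k$ succeeds if $\norm r^2\ge Cn^{3/2}/k$, for a suitable $C$. This
holds when $\norm\Delta^2/n^2$ is at least a large enough constant times
$1/(n^{3/2}k)$.
\end{proof}

\end{document}
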